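# Maximal Green Sequences for Open Richardson Varieties and Braid Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a braid variety of type $\mathrm A$, for instance an open Richardson variety in the flag variety of $\mathrm{SL}_n$. We prove that the cluster algebra $\mathbb C[X]$ has a seed with a maximal green sequence. Such a sequence exists for the quiver of every inductive weave, and it can be chosen so that all its $c$-vectors have entries $0$ and $1$.

The statement does not extend to all Kac–Moody groups. We exhibit a ten-dimensional Kac–Moody open Richardson variety whose coordinate ring is a locally acyclic cluster algebra in which no seed has a maximal green sequence.

## 1. Introduction

### 1.1. Maximal Green Sequences for Braid Varieties

Maximal green sequences were introduced by Keller [Ke]. Such a sequence factors the quantum Donaldson–Thomas invariant of a quiver into finitely many quantum dilogarithms, none of them inverted. The weaker notion of a reddening sequence allows inverses. Muller [Mu3] showed that the existence of a reddening sequence is invariant under mutation, while the existence of a maximal green sequence is not. Mills [Mi] found a locally acyclic quiver with a reddening sequence whose mutation class contains no quiver with a maximal green sequence.

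In Lie theory, maximal green sequences are known for Grassmannians [MS], for the double Bott–Samelson cells of all symmetrizable Kac–Moody groups [SW], and for the CGL extensions treated by Yakimov [Ya]. See [KD] for a survey.

Leclerc [Le] conjectured that open Richardson varieties have cluster structures. Casals, Gorsky, Gorsky, Le, Shen and Simental [CGGLSS], and Galashin, Lam, Sherman-Bennett and Speyer [GLSBS], constructed cluster structures on the larger family of braid varieties. Reddening sequences were found by Ford and Serhiyenko for positroid varieties [FS], by Cao and Keller for Richardson varieties [CK], and in [CGGLSS] for braid varieties. To our knowledge it has remained open whether Richardson varieties and braid varieties have maximal green sequences. We answer this question in type $\mathrm A$.

Call a maximal green sequence *thin* if the $c$-vector of each of its mutations has entries in $\{0,1\}$.

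**Theorem 1.1** (Theorem 4.3). *Let $\gamma$ be a positive braid word of type $\mathrm A$. The mutable quiver of every right inductive weave on $\gamma$ has a thin maximal green sequence. In particular, every braid variety and every open Richardson variety of type $\mathrm A$ has a seed with a maximal green sequence.*

### 1.2. Thin Injective Modules

We construct these sequences as chains of torsion classes, adding one vertex at a time. A module is *thin* if no simple module occurs twice among its composition factors.

**Theorem 1.2** (Theorem 2.1). *Let $A$ be a finite-dimensional basic algebra and let $v$ be a vertex whose indecomposable injective module is thin. If $A/\langle e_v\rangle$ has a finite maximal chain of torsion classes, then so does $A$.*

To apply this result we place the seed of a braid variety inside a seed of a double Bott–Samelson cell. There the multiplicities in the relevant injective module are bounded by the degrees of cluster variables in one coordinate (Proposition 3.2). In type $\mathrm A$ these degrees are at most one.

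### 1.3. Kac–Moody Groups

Some restriction on the group is necessary, in contrast with the case of double Bott–Samelson cells.

**Theorem 1.3** (Propositions 5.1 and 5.2). *Let $\mathsf G$ be the Kac–Moody group with nodes $0,\dots,4$ and all off-diagonal Cartan entries equal to $-2$. Let*
$$w=s_1s_0s_1s_2s_3s_0s_4s_2s_0s_3s_4 .$$
*The coordinate ring of the open Richardson variety $R_{s_0,w}$ is a locally acyclic cluster algebra with the seed (5.1). No seed of this cluster algebra has a maximal green sequence.*

The seed (5.1) comes from Ménard's procedure of mutating, deleting and freezing [Me], which Bao and Ye [BY] extended to Kac–Moody groups. The obstruction is the one used by Mills [Mi]. What is new is that it occurs for a Richardson variety.

### 1.4. Further Questions

**Other Finite Types.** We do not settle the finite types other than $\mathrm A$. For types $\mathrm D$ and $\mathrm E$, the only step that does not carry over is the degree bound in Lemma 4.2.

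**Problem 1.4.** Does every braid variety of finite type have a seed with a maximal green sequence?

**Length.** For a quiver with $N$ vertices our sequences have length less than $2^N$.

**Problem 1.5.** Can the sequences in Theorem 1.1 be chosen to have length polynomial in $N$?

## 2. Torsion Classes and Thin Injective Modules

In this section $A$ is a finite-dimensional basic $\mathbb C$-algebra with primitive idempotents $e_k$, and all modules are finite-dimensional. The *label* of a covering relation $\mathcal T\lessdot\mathcal T'$ between torsion classes is the unique brick in $\mathcal T'\cap\mathcal T^\perp$.

**Theorem 2.1.** *Suppose that the injective hull $I$ of the simple module at $v$ is thin. Every finite maximal chain of torsion classes of $A/\langle e_v\rangle$ extends to a finite maximal chain of torsion classes of $A$. The new labels are the nonzero submodules of $I$.*

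The proof regards submodules of powers of $I$ as systems of subspaces. This viewpoint is classical [Ri].

*Proof.* Choose a total order on the support of $I$. A submodule of $I$ is determined by its dimension vector, which has entries $0$ and $1$. List the nonzero submodules as $N_1,\dots,N_r$, in decreasing lexicographic order of dimension vectors.

Let $\mathcal T_0$ be the class of modules $M$ with $e_vM=0$. It is a Serre subcategory, equal to the module category of $A/\langle e_v\rangle$. The given chain is therefore a saturated chain of torsion classes of $A$ from $0$ to $\mathcal T_0$.

*Step 1: vanishing.* We have $\operatorname{Hom}(M,I)=(e_vM)^*$ for every $M$. Hence $\operatorname{Hom}(\mathcal T_0,N_a)=0$. Also $\operatorname{Hom}(N_a,I)$ is spanned by the inclusion, so $\operatorname{Hom}(N_a,N_b)\ne0$ forces $N_a\subseteq N_b$. Thus
$$\operatorname{Hom}(N_a,N_b)=0\qquad\text{for }a<b. \tag{2.1}$$

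*Step 2: filtrations.* Let $V$ be a vector space and let $M\subseteq I\otimes V$ be a submodule. For $k$ in the support of $I$, thinness gives $e_kM=e_kI\otimes V_k$ for a subspace $V_k\subseteq V$. Assume $V_v=V$. We claim that $M$ has a filtration with the following properties.

1. Its subquotients, from bottom to top, are $N_{a_1},N_{a_2},\dots$ with $a_1\le a_2\le\cdots$.
2. If $V_k=0$, all these subquotients vanish at $k$. If $V_k=V$, none of them vanishes at $k$.

We use induction on $\dim V$. If every $V_k$ is $0$ or $V$, then $M=N\otimes V$ for a submodule $N\subseteq I$, and the claim is clear.

Otherwise let $k$ be the first index with $0\ne V_k\ne V$, and put $U=V_k$. The submodule $M'=M\cap(I\otimes U)$ has subspaces $V_j\cap U$. The quotient $M/M'$ embeds in $I\otimes V/U$ and has subspaces $(V_j+U)/U$. The induction hypothesis applies to both, and we concatenate the two filtrations.

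Property 2 is inherited. For $j<k$ we have $V_j\in\{0,V\}$, so all subquotients have the same dimension at $j$. At $k$, the subquotients of $M'$ have dimension $1$ and those of $M/M'$ have dimension $0$. The former are therefore lexicographically larger, which proves property 1.

For an arbitrary module $M$, the canonical map $M\to I\otimes e_vM$ is bijective at $v$, because $\dim e_vI=1$. Its kernel lies in $\mathcal T_0$, and the claim applies to its image. So every module has a filtration that starts with an object of $\mathcal T_0$ and continues as in property 1.

*Step 3: the chain.* Let $\mathcal T_a$ be the extension closure of $\mathcal T_0\cup\{N_1,\dots,N_a\}$, and let $\mathcal F_a$ be that of $\{N_{a+1},\dots,N_r\}$. By Steps 1 and 2, $(\mathcal T_a,\mathcal F_a)$ is a torsion pair, and $\mathcal T_r$ contains all modules.

The brick $N_a$ lies in $\mathcal T_a\cap\mathcal F_{a-1}$, so $\mathcal T_{a-1}\ne\mathcal T_a$. If $M\in\mathcal T_a\setminus\mathcal T_{a-1}$, the top subquotient of its filtration is $N_a$. Any torsion class containing $\mathcal T_{a-1}$ and $M$ then contains $\mathcal T_a$. Hence $\mathcal T_{a-1}\lessdot\mathcal T_a$, with label $N_a$. ∎

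**Example 2.2.** For the quiver $1\to v\leftarrow 2$, order the vertices as $1,2,v$. The labels are the simple modules at $1$ and $2$, followed by the modules of dimensions $(1,1,1)$, $(1,0,1)$, $(0,1,1)$ and $(0,0,1)$.

**Corollary 2.3.** *Let $J$ be the Jacobian algebra of a quiver $Q$ with a nondegenerate potential, and assume that $J$ is finite-dimensional. Suppose that $\dim e_vJe_k\le1$ for all $k$, or that $\dim e_kJe_v\le1$ for all $k$. If $Q\setminus v$ has a thin maximal green sequence, then so does $Q$.*

*Proof.* The injective module at $v$ is thin for one of the algebras $J$ and $J^{\mathrm{op}}$. Apply Theorem 2.1 to that algebra, using facts (A1) and (A2) of the Appendix. ∎

## 3. Double Bott–Samelson Cells

In this section we bound spaces of morphisms in the cluster category of a double Bott–Samelson cell.

### 3.1. Coordinates and Seeds

We record a seed by its *exchange ratios*. The ratio of a mutable variable $a$ is $N/D$, where $N$ is the product of the targets of the arrows leaving $a$, and $D$ is the product of the sources of the arrows entering $a$. Mutation replaces $a$ by $a'=(N+D)/a$, which has ratio $D/N$. In the other ratios, a factor $a$ in a numerator becomes $N/a'$, and a factor $a$ in a denominator becomes $D/a'$. Frozen variables are always inverted.

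Let $\mathsf G$ be the simply connected Kac–Moody group of a symmetric generalized Cartan matrix $\mathsf C$, with opposite Borel subgroups $\mathsf B$ and $\mathsf B_-$. Let $\varphi_i:\mathrm{SL}_2\to\mathsf G$ be the homomorphism attached to the $i$th simple root, and let $\Delta_i$ be the $i$th principal minor. Put
$$B_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad \Delta_i'(g)=\Delta_i\big(B_i(0)^{-1}g\big).$$
For a word $\beta=(i_1,\dots,i_m)$, set $g_k=B_{i_1}(z_1)\cdots B_{i_k}(z_k)$ and
$$\operatorname{Conf}(\beta)=\{z\in\mathbb A^m : g_m\in\mathsf B_-\mathsf B\}=\{z : \Delta_j(g_m)\neq0\text{ for all }j\}.$$
Define
$$a_k=\Delta_{i_k}(g_k),\qquad P_k=\prod_{j\ne i_k}\Delta_j(g_k)^{-\mathsf C_{j i_k}} .$$
For $j\ne i_k$, the functions $\Delta_j$ and $\Delta_j'$ take the same values at $g_{k-1}$ and at $g_k$. So $P_k$ is a monomial in $a_1,\dots,a_{k-1}$. For $i=i_k$ we have the determinantal identity ([FZ, Theorem 1.17], [SW, §3.3])
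$$\Delta_i(g_{k-1})\,\Delta_i'(g_k)=\Delta_i(g_k)\,\Delta_i'(g_{k-1})+P_k. \tag{3.1}$$

Let $k^+$ and $k^-$ be the next and the previous occurrence of the letter $i_k$. Put $a_{k^-}=1$ if $k^-$ does not exist. The seed $\Sigma(\beta)$ has variables $a_1,\dots,a_m$. The variable $a_k$ is mutable when $k^+$ exists, and its exchange ratio is
$$\hat y_k=\frac{a_{k^-}P_{k^+}}{a_{k^+}P_k}. \tag{3.2}$$

We use two theorems of Shen and Weng [SW], with their frozen variables on the left set to $1$.

- The ring $\mathbb C[\operatorname{Conf}(\beta)]$ is the cluster algebra of $\Sigma(\beta)$.
- The mutable quiver of $\Sigma(\beta)$ has a maximal green sequence.

The largest index occurring in $\hat y_k$ is $k^+$. The exchange ratios are therefore algebraically independent. This property is preserved by mutation [BFZ].

### 3.2. A Degree Bound

Assume that $i=i_1$ occurs more than once in $\beta$, at the positions $1=q_0<q_1<\dots<q_t$. Put
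$$c_s=a_{q_s},\qquad d_s=\Delta'_i(g_{q_s}),\qquad x=c_0=z_1,\qquad x'=d_t,\qquad y=c_t .$$
Note that $d_0=1$ and that $y$ is frozen. The mutations in the next lemma form the first block of the maximal green sequence in [SW].

**Lemma 3.1.** *Let $\Sigma'$ be obtained from $\Sigma(\beta)$ by mutating $c_0,\dots,c_{t-1}$ in this order.*

1. *The new variables are $d_1,\dots,d_t$.*
2. *In $\Sigma'$, the variable $y$ occurs only in the exchange ratio of $x'$, and it has exponent $1$ there.*
3. *The variables of $\Sigma'$ other than $y$ generate the field $K=\mathbb C(z_2,\dots,z_m)$, and $z_1\in K+Ky$.*
4. *In $\Sigma(\beta)$ we have*
$$x'=\frac yx\left(1+\hat y_{q_0}+\hat y_{q_0}\hat y_{q_1}+\dots+\hat y_{q_0}\cdots\hat y_{q_{t-1}}\right).$$

*Proof.* (1) We claim that $c_{s-1}$ has ratio $P_{q_s}/(c_sd_{s-1})$ when it is mutated. Identity (3.1) then shows that the new variable is $d_s$. For $s=1$ the claim is (3.2), since $P_1=1$. If it holds for some $s<t$, that mutation changes the ratio of $c_s$ as follows:
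$$\frac{c_{s-1}P_{q_{s+1}}}{c_{s+1}P_{q_s}}\ \longmapsto\ \frac{P_{q_{s+1}}}{c_{s+1}d_s}.$$
This is the claim for $s+1$.

(2) By (3.2), $y$ initially has one arrow to $c_{t-1}$. It also receives from each mutable variable $b$ as many arrows as the exponent of $b$ in $P_{q_t}$. There are no other arrows between $y$ and mutable variables. Only the last mutation affects these arrows. There the paths $y\to c_{t-1}\to b$ cancel the arrows $b\to y$.

(3) Write $g_k=B_i(z_1)g_k'$. The element $B_i(0)^{-1}B_i(z_1)$ is lower unipotent, so $\Delta_i'(g_k)=\Delta_i(g_k')$. For $j\ne i$ we have $\Delta_j(g_k)=\Delta_j(g_k')$. The variables other than $y$ are thus those of $\Sigma(i_2,\dots,i_m)$, and they generate $K$. Finally, $y=z_1x'-\Delta_i'(g_m')$.

(4) By (3.1),
$$\frac{d_s}{c_s}-\frac{d_{s-1}}{c_{s-1}}=\frac{P_{q_s}}{c_{s-1}c_s}=\frac{\hat y_{q_0}\cdots\hat y_{q_{s-1}}}{c_0}.$$
Sum over $s=1,\dots,t$. ∎

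Fix a nondegenerate potential on the mutable quiver of $\Sigma(\beta)$. Its Jacobian algebra is finite-dimensional by (A1). Let $M_a$ be the object of the cluster category attached to a mutable cluster variable $a$, as in (A3).

**Proposition 3.2.** *We have $M_{x'}\cong M_x[1]$ or $M_{x'}\cong M_x[-1]$. Moreover, let $a=up$ be a mutable cluster variable, where $u$ is a unit of $\mathbb C[\operatorname{Conf}(\beta)]$ and $p\in\mathbb C[z_1,\dots,z_m]$. Then*
$$\dim\operatorname{Ext}^1(M_{x'},M_a)\le\deg_{z_1}p .$$

*Proof.* By Lemma 3.1(4), $y/x$ is one of the two extreme monomials of $x'$ in $\Sigma(\beta)$. By (A3), either $M_{x'}$ has index $-[M_x]$, or $M_{x'}[1]$ has index $[M_x]$. Rigid objects are determined by their indices, so the first assertion follows.

Now expand $a$ in the seed $\Sigma'$. By Lemma 3.1(2) and (A3), the exponents of $y$ in the two extreme monomials differ by $\dim\operatorname{Ext}^1(M_{x'},M_a)$. The unit $u$ is a scalar times a Laurent monomial in $\Sigma'$. By Lemma 3.1(3), $p$ is a polynomial in $y$ over $K$ of degree $\deg_{z_1}p$. Any two exponents of $y$ in the expansion of $a$ therefore differ by at most $\deg_{z_1}p$. ∎

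## 4. Braid Varieties of Type A

In this section $\mathsf G=\mathrm{SL}_n$, and we prove Theorem 1.1.

### 4.1. Weaves

Let $\gamma=(j_1,\dots,j_\ell)$ be a word with Demazure product $\delta(\gamma)$. The *braid variety* $X(\gamma)$ consists of the chains of flags
$$\mathsf B=F_0\xrightarrow{s_{j_1}}F_1\xrightarrow{s_{j_2}}\cdots\xrightarrow{s_{j_\ell}}F_\ell=\delta(\gamma)\mathsf B,$$
where the arrows give relative positions. The open Richardson variety $R_{u,w}$ is isomorphic to $X(\gamma)$, where $\gamma$ is a reduced word for $w$ followed by one for $u^{-1}w_0$ [CGGLSS, Theorem 3.14].

A *Demazure weave* on $\gamma$ is a sequence of braid moves and contractions $(i,i)\to(i)$ that ends at a reduced word. A chain of flags is transported uniquely through a braid move. At a contraction one replaces $F\to F'\to F''$ by $F\to F''$, which requires $F\ne F''$.

We need the following results from [CGGLSS, §§3–5].

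**(W1)** The vertices of the quiver of a weave are its contractions. Each contraction has a *Lusztig cycle*, which assigns weights to the letters of the successive words. These weights vanish before the contraction and evolve afterwards by local rules. The vertex is mutable exactly when its weights on the final word vanish. The number of arrows between two mutable vertices is a sum of local contributions, each bilinear in the two cycles.

**(W2)** The seeds of all Demazure weaves on $\gamma$ belong to one cluster structure on $\mathbb C[X(\gamma)]$. The cluster torus of a weave consists of the chains that can be transported through it. The variable of the first contraction vanishes exactly where $F=F''$ at that contraction.

**(W3)** If $\mathbf w_0$ is a reduced word for $w_0$, then $X(\mathbf w_0\beta)\cong\operatorname{Conf}(\beta)$, and the two cluster structures agree. Up to translation, the chain attached to $z$ runs through coordinate flags from $w_0\mathsf B$ to $\mathsf B$, and then through $g_1\mathsf B,\dots,g_m\mathsf B$.

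A *right inductive weave* reads $\gamma$ from left to right and keeps a reduced word for the Demazure product $\delta$ of the part already read. If the next letter $i$ satisfies $\delta s_i>\delta$, it is appended. Otherwise braid moves bring an $i$ to the end of the reduced word, and the two letters $i$ are contracted. Letters can be absorbed on the left in the same way.

Suppose that a weave absorbs letters one at a time, on either side, so that the part already read is a growing interval. A chain can be transported through it if and only if the end flags of each of these intervals are in the relative position given by its Demazure product. Indeed, this condition is automatic when a letter is appended, and at a contraction it is equivalent to $F\ne F''$.

### 4.2. Construction of the Maximal Green Sequence

Let $\mathfrak W$ be a right inductive weave on a nonreduced word $\gamma$, and let $Q(\mathfrak W)$ be its mutable quiver. Write $\gamma=\mathbf r\beta$, where $\mathbf r$ is the longest reduced prefix and $\beta=(i_1,\dots,i_m)$. The first contraction $v$ absorbs the letter $i_1$.

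Choose a word $\mathbf q$ such that $\mathbf{qr}$ is a reduced word for $w_0$. We form two more weaves.

- The weave $\mathfrak W^-$ is the part of $\mathfrak W$ after $v$. It is a right inductive weave on a shorter word.
- The weave $\mathfrak W^+$ on $\mathbf q\gamma$ first performs $\mathfrak W$ and then absorbs the letters of $\mathbf q$ on the left. By (W2) and (W3), it defines a seed of $\mathbb C[\operatorname{Conf}(\beta)]$.

**Lemma 4.1.** *We have $Q(\mathfrak W^-)=Q(\mathfrak W)\setminus v$, and $Q(\mathfrak W)$ is a full subquiver of $Q(\mathfrak W^+)$.*

*Proof.* The Lusztig cycles of the contractions after $v$ are supported in $\mathfrak W^-$. The cycle of a mutable vertex of $\mathfrak W$ vanishes on the final word of $\mathfrak W$, so it extends by zero to $\mathfrak W^+$. Both assertions follow from (W1). ∎

**Lemma 4.2.** *Every mutable cluster variable of $\mathfrak W^+$ is a unit times a polynomial of degree at most $1$ in $z_1$.*

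*Proof.* Consider all minors of $g_1,\dots,g_m$ that are not identically zero. Let $U\subseteq\operatorname{Conf}(\beta)$ be the dense open set on which none of them vanishes.

By (W3) and the criterion at the end of §4.1, the cluster torus of $\mathfrak W^+$ is defined by prescribing the relative positions of some flags $g_k\mathsf B$ with respect to some coordinate flags. These positions depend only on which minors of $g_k$ vanish, so they are constant on $U$. Since $U$ meets the cluster torus, it is contained in it.

Hence a mutable variable $a$ of $\mathfrak W^+$ has no zero on $U$. By the Nullstellensatz, $a$ divides a product of these minors. Cluster variables are irreducible [GLS], and $\mathbb C[\operatorname{Conf}(\beta)]$ is a localization of a polynomial ring. So $a$ is a unit times a polynomial factor of one minor.

The coordinate $z_1$ occurs in only one row of $g_k$, and it occurs there linearly. Every minor, and therefore every factor of a nonzero minor, has degree at most $1$ in $z_1$. ∎

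**Theorem 4.3.** *For every right inductive weave $\mathfrak W$ of type $\mathrm A$, the quiver $Q(\mathfrak W)$ has a thin maximal green sequence.*

*Proof.* We use induction on the length of $\gamma$. If $\gamma$ is reduced, the quiver is empty. If $v$ is frozen, then $Q(\mathfrak W)=Q(\mathfrak W^-)$ and the induction hypothesis applies.

Assume that $v$ is mutable, and let $a$ be its variable in $\mathfrak W^+$. At this contraction the flags $F$ and $F''$ are $B_{i_1}(0)\mathsf B$ and $B_{i_1}(z_1)\mathsf B$. By (W2) and irreducibility, $a$ is a unit times $z_1$. In particular $z_1$ is not a unit. So the letter $i_1$ occurs again in $\beta$, and §3.2 applies. Moreover, $a$ is a Laurent monomial in $\Sigma(\beta)$. By (A3) it belongs to this seed, and so $a=x$.

Let $T$ be the cluster-tilting object of the seed of $\mathfrak W^+$. By Lemma 4.2 and Proposition 3.2,
$$\dim\operatorname{Ext}^1(M_{x'},M)\le1$$
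for every indecomposable summand $M$ of $T$. If $M_{x'}\cong M_x[1]$, this says that $\dim\operatorname{Hom}(M_x,M)\le1$ for all such $M$. If $M_{x'}\cong M_x[-1]$, the 2-Calabi–Yau property gives $\dim\operatorname{Hom}(M,M_x)\le1$ for all such $M$.

The algebra $\operatorname{End}(T)$ is the Jacobian algebra of $Q(\mathfrak W^+)$ with a nondegenerate potential. We have shown that it satisfies the dimension hypothesis of Corollary 2.3 at $v$. By Lemma 4.1 and (A1), the restriction of the potential to $Q(\mathfrak W)$ is nondegenerate, and its Jacobian algebra is a quotient of $\operatorname{End}(T)$. This quotient satisfies the same hypothesis.

Finally, $Q(\mathfrak W)\setminus v=Q(\mathfrak W^-)$ has a thin maximal green sequence by induction. Corollary 2.3 completes the proof. ∎

## 5. A Kac–Moody Richardson Variety without Maximal Green Sequences

In this section $\mathsf G$ and $w$ are as in Theorem 1.3, and
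$$\beta=(1,0,1,2,3,0,4,2,0,3,4).$$
The Weyl group has no braid relations, so $\beta$ is reduced. The map $z\mapsto g_{11}\mathsf B$ identifies $\mathbb A^{11}$ with the Schubert cell of $w$. We write
$$R=R_{s_0,w}=(\mathsf B_-s_0\mathsf B\cap\mathsf Bw\mathsf B)/\mathsf B .$$

### 5.1. The Seed

The variables of the letter $0$ are $a_2$, $a_6$ and $y=a_9$. For $j=1,\dots,4$, let $b_j$ be the mutable variable and $f_j$ the frozen variable of the letter $j$. Formula (3.2) gives the exchange ratios
$$\begin{aligned}
a_2&:\ \frac{f_1^2b_2^2b_3^2}{a_6b_1^2}, & a_6&:\ \frac{a_2f_2^2b_4^2}{yb_2^2}, & b_1&:\ \frac{a_2^2}{f_1},\\
b_2&:\ \frac{a_6^2b_3^2b_4^2}{a_2^2f_2}, & b_3&:\ \frac{y^2f_2^2b_4^2}{a_2^2b_2^2f_3}, & b_4&:\ \frac{y^2f_2^2f_3^2}{a_6^2b_2^2b_3^2f_4}.
\end{aligned}$$
Mutate $a_2$ and then $a_6$. The new variables $b_0$ and $f_0$ satisfy
$$a_2b_0=a_6b_1^2+(f_1b_2b_3)^2,\qquad a_6f_0=yb_0+(f_1f_2b_3b_4)^2 .$$
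Since $\Delta_0'(g_1)=0$, identity (3.1) for $k=2,6,9$ gives
$$\Delta_0'(g_2)=b_1^2,\qquad \Delta_0'(g_6)=b_0,\qquad \Delta_0'(g_{11})=\Delta'_0(g_9)=f_0 .$$
The exchange ratios of $b_0,\dots,b_4$ are now
$$\begin{gathered}
b_0:\ \frac{b_1^2b_4^2f_2^2}{b_2^2f_0},\qquad b_1:\ \frac{b_2^4b_3^4f_1^3}{b_0^2},\qquad b_2:\ \frac{b_0^2b_3^2b_4^2}{b_1^4f_2},\\
b_3:\ \frac{b_4^2f_0^2f_2^2}{b_1^4b_2^2f_3},\qquad b_4:\ \frac{f_0^2f_2^2f_3^2}{b_0^2b_2^2b_3^2f_4}.
\end{gathered}\tag{5.1}$$
None of them involves $y$. Let $\mathcal A$ be the cluster algebra with these ratios, with mutable variables $b_0,\dots,b_4$ and frozen variables $f_0,\dots,f_4$. Its mutable quiver $Q$ has the following arrows, labelled by their multiplicities:
$$0\xrightarrow{2}1,\quad 1\xrightarrow{4}2,\quad 2\xrightarrow{2}0,\quad 1\xrightarrow{4}3,\quad 2\xrightarrow{2}3,\quad 0\xrightarrow{2}4,\quad 2\xrightarrow{2}4,\quad 3\xrightarrow{2}4 .$$

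**Proposition 5.1.** *The algebra $\mathcal A$ is locally acyclic, and $\mathcal A\cong\mathbb C[R]$.*

*Proof.* Suppose that an arrow of a mutable quiver ends at a sink. Local acyclicity can then be checked on the two seeds obtained by freezing either end of that arrow [Mu1].

Apply this to $0\to4$. Freezing $0$ leaves an acyclic quiver. After freezing $4$, apply it to $2\to3$. Freezing $2$ leaves an acyclic quiver. Freezing $3$ leaves the triangle on $0,1,2$, which becomes acyclic after mutation at $0$. So $\mathcal A$ is locally acyclic, and it equals its upper cluster algebra [Mu2].

Let $O\subset\mathbb A^{11}$ be the open set where $g_{11}\in B_0(0)\mathsf B_-\mathsf B$. It is given by $f_0f_1\cdots f_4\ne0$. The ring
$$\mathbb C[O][y^{-1}]=\mathbb C[\operatorname{Conf}(\beta)][f_0^{-1}]$$
lies between the cluster algebra and the upper cluster algebra of the seed in which $f_0$ is frozen [Mu1]. Both are equal to $\mathcal A[y^{\pm1}]$. Hence $\mathbb C[O][y^{-1}]=\mathcal A[y^{\pm1}]$.

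Let $\mathsf U_0\subset\mathsf B$ be the root subgroup of the node $0$. Its action gives the standard decomposition
$$B_0(0)\mathsf B_-\mathsf B/\mathsf B\ \cong\ \mathsf U_0\times\mathsf B_-s_0\mathsf B/\mathsf B .$$
Schubert cells are stable under $\mathsf U_0$, so $O\cong\mathsf U_0\times R$.

The action of $\tau\in\mathsf U_0\cong\mathbb G_a$ fixes $\Delta_0'(g_k)$ and all $\Delta_j(g_k)$ with $j\ne0$, and it sends $y$ to $y+\tau f_0$. The field of invariants is therefore the fraction field $L$ of $\mathcal A$. Identify $\mathbb C[R]$ with the ring of invariants of $\mathbb C[O]$. Then $\mathbb C[O]=\mathbb C[R][y]$, and so
$$\mathbb C[R][y^{\pm1}]=\mathcal A[y^{\pm1}] .$$
Both $\mathbb C[R]$ and $\mathcal A$ lie in $L$, over which $y$ is transcendental. They are thus equal. ∎

### 5.2. The Obstruction

The following argument is due to Mills [Mi], who applied it to a different quiver.

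**Proposition 5.2.** *No quiver mutation equivalent to $Q$ has a maximal green sequence.*

*Proof.* We first show that $Q$ is not mutation equivalent to an acyclic quiver. If it were, a theorem of Seven [Se] would give a set $E$ of edges of the underlying simple graph with the following property: a chordless cycle contains an odd number of edges of $E$ if and only if it is oriented.

The underlying graph of $Q$ is a wheel with hub $2$. Its chordless cycles are $012$, $123$, $234$, $024$ and $0134$, and only $012$ is oriented. The five cycles would thus contain an odd number of edges of $E$ in total. This is impossible, since each edge lies on exactly two of them.

All multiplicities in $Q$ are even, and mutation preserves this. So every quiver $Q'$ in the mutation class contains an oriented cycle made of multiple arrows.

If $Q'$ had a maximal green sequence, so would the full subquiver on the vertices of this cycle [Mu3, Theorem 1.4.1]. By the same theorem and [Mu3, Lemma 2.2.1], a maximal green sequence cannot begin at the target of a multiple arrow. Every vertex of the subquiver is such a target, which is a contradiction. ∎

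## A. Appendix: Basics about Quivers with Potentials

Every quiver without loops or 2-cycles has a nondegenerate potential over $\mathbb C$ [DWZ1]. We use the following facts about a nondegenerate potential on $Q$ and its Jacobian algebra $J$.

**(A1)** If $Q$ has a maximal green sequence, then $J$ is finite-dimensional [BDP, Proposition 8.1]. Finite-dimensionality is preserved by mutation [DWZ1]. The restriction of the potential to a full subquiver is nondegenerate [LF]. Its Jacobian algebra is the quotient of $J$ by the idempotents of the deleted vertices.

**(A2)** Suppose that $J$ is finite-dimensional. Maximal green sequences of $Q$ correspond to finite maximal chains of torsion classes of $J$, and their $c$-vectors are the dimension vectors of the labels [KD]. Duality reverses such chains and preserves these dimension vectors, so $J^{\mathrm{op}}$ may be used in place of $J$.

**(A3)** Suppose that $J$ is finite-dimensional. The cluster category is Hom-finite and 2-Calabi–Yau [Am]. Each mutable cluster variable $a$ determines an indecomposable rigid object $M_a$, and each seed determines a cluster-tilting object $T=\bigoplus_b M_b$ [CKLP]. The algebra $\operatorname{End}(T)$ is the Jacobian algebra of the mutated quiver with potential [KY].

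In this seed, $a$ is a Laurent monomial times a polynomial in the exchange ratios $\hat y_b$. The polynomial has constant term $1$, and it contains the monomial
$$\prod_b\hat y_b^{\,\dim\operatorname{Ext}^1(M_b,M_a)},$$
which all its other monomials divide [DWZ2, Pa]. It equals $1$ only if $a$ belongs to the seed.

We call the two corresponding terms of $a$ its *extreme monomials*. Their exponents on the mutable variables are $\operatorname{ind}_TM_a$ and $-\operatorname{ind}_T(M_a[1])$, in an order that depends on the orientation convention [Pa]. A rigid object is determined by its index [DK].
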